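\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\parent}{\operatorname{par}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\CONGEST}{\mathsf{CONGEST}}

\title{Tight Bounds for Decomposition and Routing\\ in Minor-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$(\epsilon,D,T)$-decomposition} cuts at most an $\epsilon$ fraction of the edges of a network and leaves clusters of diameter at most $D$, each of which can gather its data at a leader in $T$ rounds of the $\CONGEST$ model. For networks of maximum degree $\Delta$ that exclude a fixed minor $H$, Chang~[PODC 2023] constructed such decompositions with $D=O(\epsilon^{-1})$ and $T=\epsilon^{-4}\poly(\log\Delta,\log\epsilon^{-1})$.

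We remove the dependence on $\Delta$ and determine the dependence on $\epsilon$. A decomposition with
\[
D=O(\epsilon^{-1}) \quad\text{and}\quad T=O(\epsilon^{-2})
\]
can be constructed deterministically in $O(\epsilon^{-1}\log^\ast n+\epsilon^{-2})$ rounds. For every non-planar $H$, the diameter, the routing time, and the sum of the construction and routing times are optimal up to constant factors. For planar $H$, we obtain $T=O(\epsilon^{-1})$ in $O(\epsilon^{-1}\log^\ast n)$ rounds, which is optimal already on paths.

The main ingredient answers a question of Chang: every $H$-minor-free graph has an \emph{expander decomposition} that cuts at most an $\epsilon$ fraction of the edges and has conductance $\Omega(\epsilon)$, with no logarithmic loss. We derive faster algorithms for distributed approximation and property testing.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

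We work in the $\CONGEST$ model~\cite{Pel00}. The network is a simple graph $G=(V,E)$ with $n$ vertices, $m$ edges, and maximum degree $\Delta$. The vertices have distinct $O(\log n)$-bit identifiers, know a polynomial upper bound on $n$, and have unlimited computing power. In each synchronous round, one \emph{word} of $O(\log n)$ bits may cross each edge in each direction. Dropping the limit on message size gives the $\LOCAL$ model. All our algorithms are deterministic and run in $\CONGEST$.

\paragraph{Minor-free networks.}
A graph is \emph{$H$-minor-free} if none of its subgraphs can be contracted to $H$. Planar graphs, graphs of bounded genus, and graphs of bounded treewidth all exclude a fixed minor. Throughout the paper, $H$ is fixed, and hidden constants depend only on $H$.

\paragraph{Low-diameter decomposition.}
Many $\LOCAL$ algorithms cut an $\epsilon$ fraction of the edges so that the remaining clusters have small diameter, collect each cluster at one vertex, and solve the problem there. In $H$-minor-free graphs, diameter $O(\epsilon^{-1})$ is attainable~\cite{KPR93,AGGNT19}. Czygrinow, Ha\'n\'ckowiak, and Wawrzyniak~\cite{CHW08} found clusters of diameter $\poly(\epsilon^{-1})$ in $\poly(\epsilon^{-1})\log^\ast n$ rounds of $\LOCAL$. In $\CONGEST$, small diameter does not suffice for collecting a cluster, since all its data may have to pass through a few edges.

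\paragraph{Expander decomposition and routing.}
An \emph{$(\epsilon,\phi)$ expander decomposition} is a partition of $V$ with at most $\epsilon m$ inter-cluster edges in which every cluster with more than one vertex induces a graph of conductance at least $\phi$. Every graph has one with $\phi=\Omega(\epsilon/\log n)$, and the hypercube shows that the logarithm is needed~\cite{AALO18}. See~\cite{BJS26,Ana26} for recent polynomial-time constructions that approach this bound.

Chang and Su~\cite{CS22} proved that a minor-free expander has a vertex of large degree, and used expander routing to collect each cluster at such a vertex. Chang~\cite{Cha23} improved their algorithms and showed that $H$-minor-free graphs allow $\phi=\Omega(\epsilon/\log(\Delta/\epsilon))$, or $\phi=2^{-O(\log^2(1/\epsilon))}$ if the expanders may overlap. He asked for the optimal conductance, and for better construction and routing times. To our knowledge, his bounds have remained the best available; for instance, the recent work of Chang and Lee~\cite{CL26} relies on them.

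\subsection{Our contribution}\label{sect:contribution}

We determine the optimal conductance and the optimal routing time, and give a construction whose cost is optimal once a single use of the routing is counted.

\paragraph{The decomposition.}
Following~\cite{Cha23}, an \emph{$(\epsilon,D,T)$-decomposition} consists of a partition $\VV$ of $V$ into clusters, a leader in $V$ for each cluster, and a string $B_v$ stored at each vertex $v$, with these properties.
\begin{itemize}
\item At most $\epsilon m$ edges join different clusters.
\item For every $S\in\VV$, the graph $G[S]$ has diameter at most $D$.
\item Using the stored strings, all vertices $v$ can simultaneously deliver $\deg(v)$ words each to their leaders in $T$ rounds.
\end{itemize}

\paragraph{Our algorithm.}
The right exponent of $\epsilon^{-1}$ depends on whether $H$ is planar. For the rest of the paper, let
\[
p=\begin{cases}1&\text{if $H$ is planar,}\\ 2&\text{otherwise.}\end{cases}
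\]
The case $p=1$ covers every class of bounded treewidth.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,\frac12)$, an $(\epsilon,D,T)$-decomposition of an $H$-minor-free network with $D=O(\epsilon^{-1})$ and $T=O(\epsilon^{-p})$ can be constructed in
\[
O(\epsilon^{-1}\log^\ast n+\epsilon^{-p})
\]
rounds. Every cluster contains its leader and routes along its own edges, and $B_v$ consists of $O(\deg(v))$ words.
\end{theorem}

Table~\ref{table:comparison} compares this with the main theorem of~\cite{Cha23}. For constant $\epsilon$ and unrestricted degrees, the construction time drops from $O(\log n)$ to $O(\log^\ast n)$, and the routing time drops from $O(\log n)$ to $O(1)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Construction time} & \textbf{Routing time}\\ \hline
\cite{Cha23} & $O(\epsilon^{-1}\log^\ast n)+2^{O(\log^2(1/\epsilon))}\log\Delta$ & $2^{O(\log^2(1/\epsilon))}\log\Delta$\\ \hline
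\cite{Cha23} & $O(\epsilon^{-1}\log^\ast n+\epsilon^{-5}\log^5\frac{\Delta}{\epsilon}\log\frac1\epsilon)$ & $O(\epsilon^{-4}\log^5\frac{\Delta}{\epsilon}\log\frac1\epsilon)$\\ \hline
Here, any $H$ & $O(\epsilon^{-1}\log^\ast n+\epsilon^{-2})$ & $O(\epsilon^{-2})$\\ \hline
Here, planar $H$ & $O(\epsilon^{-1}\log^\ast n)$ & $O(\epsilon^{-1})$\\ \hline
\end{tabular}
\caption{Deterministic decompositions of $H$-minor-free networks with diameter $O(\epsilon^{-1})$.}
\label{table:comparison}
\end{table}

\paragraph{Expander decomposition.}
The algorithm rests on a purely graph-theoretic result.

\begin{theorem}\label{thm:expander}
For every $\epsilon\in(0,1)$, every $H$-minor-free graph has an $(\epsilon,\phi)$ expander decomposition with $\phi=\Omega(\epsilon)$.
\end{theorem}

\paragraph{Optimality.}
Paths and grids supply matching lower bounds. The last item below is a consequence of the known lower bound for independent sets~\cite{CHW08,LW08}.

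\begin{theorem}\label{thm:lower}
Suppose $H$ is not a disjoint union of paths. For $\epsilon\le\frac14$ and $n\ge4\epsilon^{-2}$, the following hold in the worst case over $H$-minor-free networks with at most $n$ vertices.
\begin{enumerate}
\item An $(\epsilon,\phi)$ expander decomposition has $\phi=O(\epsilon)$.
\item An $(\epsilon,D,T)$-decomposition has $D=\Omega(\epsilon^{-1})$ and $T=\Omega(\epsilon^{-p})$.
\item Constructing one with $D=O(\epsilon^{-1})$ deterministically takes $\Omega(\epsilon^{-1}\log^\ast n)$ rounds, even in $\LOCAL$.
\end{enumerate}
\end{theorem}

Thus, building a decomposition of diameter $O(\epsilon^{-1})$ and gathering once takes $\Theta(\epsilon^{-1}\log^\ast n+\epsilon^{-p})$ rounds. For non-planar $H$, we do not show that the term $\epsilon^{-2}$ is necessary for the construction alone.

\paragraph{Distributed approximation.}
We compute $(1\pm\epsilon)$-approximations of maximum cut, maximum independent set, maximum matching, and minimum vertex cover in $O(\epsilon^{-1}\log^\ast n+\epsilon^{-p})$ rounds. In~\cite{Cha23}, the bound for maximum cut depends on $\Delta$, the bound for independent set is $O(\epsilon^{-1}\log^\ast n+\epsilon^{-5}\log^6\frac1\epsilon)$, and the bound for the last two problems is $O(\epsilon^{-2}\log^\ast n+\epsilon^{-10}\log^6\frac1\epsilon)$.

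\paragraph{Distributed property testing.}
Every minor-closed property that is closed under disjoint union can be tested in $O(\epsilon^{-1}\log n+\epsilon^{-2})$ rounds, on networks of any degree. If some planar graph lacks the property, then $O(\epsilon^{-1}\log n)$ rounds suffice. For properties such as outerplanarity and treewidth at most $k$, where $k\geq1$, this matches the $\Omega(\epsilon^{-1}\log n)$ lower bound of~\cite{LMR21,Cha23}.

\subsection{Technical overview}\label{sect:overview}

\paragraph{Finding an expander.}
The logarithm in the usual expander decomposition arises because a vertex pays for sparse cuts at many levels of a recursion. We instead look for a single expander with a small boundary, remove it, and repeat. To find it, we descend through nested connected sets, discarding one connected \emph{shell} at each step. Each step uses an optimal cut. Optimality bounds the boundary of the final set in terms of the number of shells that it \emph{touches}, however many were discarded. Since minors of $G$ are sparse, we can steer the descent so that this number stays bounded.

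Surrounding a shrinking region by a bounded number of connected sets is an idea from the separator theorem of Alon, Seymour, and Thomas~\cite{AST90} and the cops-and-robber decomposition of~\cite{AGGNT19}. Our optimality condition is of the kind used in expander trimming~\cite{SW19}. The closest earlier bound we know with no logarithmic loss concerns the related well-linked decompositions of~\cite{CKS05}, for which Ene, Mnich, Pilipczuk, and Risteski~\cite{EMPR16} obtained a loss depending only on the treewidth.

\paragraph{Routing in an expander.}
By a theorem of Klein, Plotkin, and Rao~\cite{KPR93}, a minor-free expander supports an all-to-all flow of congestion $O(\phi^{-1})$. As in the work of Biswal, Lee, and Rao~\cite{BLR10}, the flow paths must often intersect, for otherwise they would form a clique minor. We take a vertex lying on many of them as the leader. The dual of a minimum-cost flow then selects a cluster in which all routes to the leader are short.

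A schedule whose length is linear in congestion plus dilation exists by~\cite{LMR94}, but communicating an arbitrary schedule to the vertices would take too long. We give a schedule described by one integer per edge and two per vertex, using the wrap-around rule of McNaughton~\cite{McN59}.

\paragraph{The distributed construction.}
We keep the outer loop of Chang~\cite{Cha23}: merge clusters along heavy stars~\cite{CHW08}, and let the leader of each star compute a fresh decomposition of it. In~\cite{Cha23}, collecting a star costs $\epsilon^{-1}$ times the routing time. We avoid this factor by reserving routing capacity in advance for the edges along which merges can take place.

\subsection{Organization}

Section~\ref{sect:routing} treats information gathering, and Section~\ref{sect:expander} proves Theorem~\ref{thm:expander}. Section~\ref{sect:decomposition} proves Theorems~\ref{thm:main} and~\ref{thm:lower}. Applications appear in Section~\ref{sect:applications}, and open questions in Section~\ref{sect:conclusions}.

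\section{Distributed information gathering}\label{sect:routing}

For disjoint vertex sets $A$ and $B$, let $e(A,B)$ be the number of edges between them. Let $\vol(A)=\sum_{v\in A}\deg(v)$. A vertex set is \emph{connected} if it is nonempty and induces a connected graph. Each edge $uv$ gives two \emph{arcs}, $(u,v)$ and $(v,u)$.

Put $h=\max\{3,|V(H)|\}$, so that $H$-minor-free graphs are $K_h$-minor-free. Fix an integer $\alpha\ge1$ that bounds the arboricity of all $H$-minor-free graphs~\cite{Tho01}. Such a graph has an orientation with out-degrees at most $\alpha$, and hence at most $\alpha$ times as many edges as vertices.

\paragraph{Loads and expansion.}
For positive vertex weights $\mu$, write $\mu(A)=\sum_{v\in A}\mu(v)$. We call $G$ a \emph{$(\mu,\phi)$-expander} if
\[
e(A,V\setminus A)\ge\phi\min\{\mu(A),\mu(V\setminus A)\}\qquad\text{for all }A\subseteq V.
\]
For $\mu=\deg$, this says that $G$ has conductance at least $\phi$. A \emph{load} is an integer weight function with $\mu(v)\ge\max\{1,\deg(v)\}$ for all $v$. We think of $\mu(v)$ as the number of words that $v$ must send. Weights are left unchanged when we pass to an induced subgraph, so a load remains a load.

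A \emph{$\mu$-flow to $r$} is a nonnegative function on the arcs whose net outflow at each vertex $v\ne r$ is $\mu(v)$.

\subsection{Funnels}

Let $K,L\geq1$ be integers. A \emph{$(K,L)$-funnel} for a load $\mu$ consists of a leader $r$, heights $y\colon V\to\{0,\dots,L\}$ with $y(r)=0$, and an integral $\mu$-flow $f$ to $r$, such that every arc with $f(u,v)>0$ satisfies
\[
f(u,v)\le K\qquad\text{and}\qquad y(u)>y(v).
\]
Every vertex other than $r$ has positive outflow, and therefore has a lower neighbor. So all vertices are within distance $L$ of $r$.

\begin{lemma}\label{lem:schedule}
Suppose $G$ has a $(K,L)$-funnel for $\mu$ with leader $r$. Each vertex $v$ can be given a label of $\deg(v)+2$ integers, of absolute value at most $\max\{K,L\}$, with the following property. Knowing $K$, $L$, and their labels, all vertices $v$ can deliver $\mu(v)$ words each to $r$ in $K+L$ rounds.
\end{lemma}
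\begin{proof}
At most one arc of each edge carries flow. Call the edge \emph{partial} if this flow is strictly between $0$ and $K$. If the partial edges contain an undirected cycle, push flow around it until some value reaches $0$ or $K$. This preserves integrality and net outflows, and gives no new arc positive flow. We may therefore assume that the partial edges form a forest.

\paragraph{Coloring the flow.}
Each vertex $v$ forms two lists of blocks, ordering its arcs by the identifiers of its neighbors. The \emph{output list} has a block of length $f(a)$ for each outgoing arc $a$. The \emph{input list} has a block of length $f(a)$ for each incoming arc $a$, followed, if $v\ne r$, by a block of length $\mu(v)$ for the words of $v$. Given an offset $o_v\in\{0,\dots,K-1\}$, color the positions of each list consecutively by $o_v,o_v+1,\dots$ modulo $K$. For $v\ne r$ the two lists have the same length, so each color occurs equally often in them.

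The block of an arc contains each color at most once. We want it to receive the same set of colors at both endpoints. This is automatic if its flow is $0$ or $K$. For a partial edge $uv$, it suffices that the two blocks start with the same color, which prescribes $o_u-o_v$ modulo $K$. These equations can all be satisfied because the partial edges form a forest. The label of $v$ consists of $y(v)$, $o_v$, and the signed flow on each incident edge.

\paragraph{The schedule.}
Each $v\ne r$ fixes a color-preserving bijection from its input positions to its output positions. It forwards its words of color $c\in\{0,\dots,K-1\}$ accordingly in round $c+1+L-y(v)$. A word of color $c$ that comes from $u$ was sent in an earlier round, since $y(u)>y(v)$. Each arc carries at most one word per round. Heights decrease along every route, so all words reach $r$ by round $K+L$.
\end{proof}

The routes do not depend on the contents of the words. After one run in which the words carry the identifiers of their senders, $r$ can use the reversed schedule to send $\mu(v)$ words to each $v$.

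\subsection{Minor-free expanders}

In this subsection, $\mu$ is a load, $0<\phi\le1$, and $G$ is an $H$-minor-free $(\mu,\phi)$-expander. Write $M=\mu(V)$, and let $\pi=\mu/M$ be the associated probability distribution. Note that $|E|\le M/2$.

We use the uniform multicommodity flow theorem of~\cite{KPR93}. It states that there is a constant $c=c(h)\ge1$ with the following property. If every cut $(A,B)$ of a $K_h$-minor-free graph with edge capacities has capacity at least $\gamma|A||B|$, then $\gamma/c$ units of flow can be sent between all pairs of vertices simultaneously. Set $\beta=2c$.

\begin{lemma}\label{lem:paths}
There is a random path $P$ in $G$ whose first and last vertices are independent with distribution $\pi$, and which contains any given edge with probability at most $\beta/(\phi M)$.
\end{lemma}
\begin{proof}
Give the edges of $G$ capacity one, and attach $\mu(v)-1$ leaves to each $v$ by edges of sufficiently large capacity. The new graph has $M$ vertices and is $K_h$-minor-free. Its cuts satisfy the condition above with $\gamma=\phi/M$. Choose two of its vertices independently and uniformly, and choose a flow path between them with probability proportional to its flow, or the trivial path if they coincide. Contracting the added edges gives $P$. An edge of $G$ carries at most one unit of flow, so it lies on $P$ with probability at most $(2/M^2)\cdot(cM/\phi)$.
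\end{proof}

Write $P_{x,z}$ for $P$ conditioned on starting at $x$ and ending at $z$. Let $|P|$ be the number of edges of $P$, and let $\lambda(x)$ be its expectation given that $P$ starts at $x$. Put $L_0=2h^2\beta/\phi$. Call a path \emph{short} if it has at most $L_0$ edges and its first vertex $x$ satisfies $\lambda(x)\le L_0$. Lemma~\ref{lem:paths} gives $\Expect|P|\le\beta/(2\phi)$, so two applications of Markov's inequality yield
\begin{equation}\label{eq:short}
\Pr[P\text{ is not short}]\le\frac1{2h^2}.
\end{equation}
Let $q(v)$ be the probability that $P$ is short and contains $v$. Our leader is a vertex $r$ that maximizes $q$.

\begin{lemma}\label{lem:leader}
We have $q(r)=\Omega(\phi^{p-1})$.
\end{lemma}
\begin{proof}
Suppose first that $H$ is planar. Then $G$ has treewidth at most a constant $t$~\cite{RS86b}. Hence there is a set of at most $t+1$ vertices whose removal leaves components of $\pi$-measure at most $\frac12$~\cite{RS86a}. The path $P$ meets this set with probability at least $\frac12$. By~\eqref{eq:short}, $q(r)\ge1/(4(t+1))$.

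For general $H$, draw vertices $x_i$ for $1\le i\le h$ and $z_{ij}=z_{ji}$ for $1\le i<j\le h$ independently from $\pi$. For each ordered pair $i\ne j$, draw a path $Q_{ij}$ as $P_{x_i,z_{ij}}$, independently given these vertices. Each $Q_{ij}$ has the distribution of $P$. Call $Q_{ij}$ and $Q_{i'j'}$ \emph{unrelated} if $i\ne i'$ and $\{i,j\}\ne\{i',j'\}$. Unrelated paths are independent, so the probability that both are short and they intersect is at most
\[
\sum_v q(v)^2\le q(r)\sum_v q(v)\le q(r)(L_0+1)\le2L_0\,q(r).
\]
There are fewer than $h^2$ paths and fewer than $h^4/2$ pairs of paths. If $q(r)\le1/(2h^4L_0)$, then by~\eqref{eq:short} and a union bound there is an outcome in which any two unrelated paths are vertex-disjoint.

We show that such an outcome gives a $K_h$ minor. For $i<j$, let $Q'_{ij}$ be the longest initial segment of $Q_{ij}$ that avoids $Q_{ji}$. It contains $x_i$: for any third index $k$, the vertex $x_i$ lies on $Q_{ik}$, which is unrelated to $Q_{ji}$. Its last vertex has a neighbor on $Q_{ji}$, because $Q_{ij}$ and $Q_{ji}$ both end at $z_{ij}$. The vertex sets of
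\[
\bigcup_{j<i}Q_{ij}\ \cup\ \bigcup_{j>i}Q'_{ij},\qquad 1\le i\le h,
\]
are therefore connected, pairwise disjoint, and pairwise adjacent. This is impossible, so $q(r)>1/(2h^4L_0)=\Omega(\phi)$.
\end{proof}

\begin{lemma}\label{lem:fractional}
There is a $\mu$-flow $F$ to $r$ with $\sum_aF(a)\le2L_0M$ and $F(a)\le K_0$ on every arc $a$, where $K_0=O(\phi^{-p})$ depends only on $H$ and $\phi$.
\end{lemma}
\begin{proof}
Draw $P$ conditioned on being short and containing $r$, and let $x$ be its first vertex. Draw $z$ independently from $\pi$, and then a fresh path $P'$ as $P_{x,z}$. Walk from $z$ backwards along $P'$ to $x$, and then along $P$ to $r$. Since $|P|\le L_0$ and $\lambda(x)\le L_0$, the expected length of this walk is at most $2L_0$.

Without the conditioning, both $P$ and $P'$ would have the distribution in Lemma~\ref{lem:paths}. Conditioning multiplies probabilities by at most $1/q(r)$, so the walk uses any given edge at most $2\beta/(\phi Mq(r))$ times in expectation. Let $F(a)$ be $M$ times the expected number of uses of $a$. This is a $\mu$-flow to $r$, and Lemma~\ref{lem:leader} gives $F(a)\le2\beta/(\phi q(r))=O(\phi^{-p})$.
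\end{proof}

The flow $F$ has short paths only on average. We obtain a funnel by giving up at most half of the load.

\begin{lemma}\label{lem:funnel}
There is a set $S\subseteq V$ with $\mu(S)\ge M/2$ and $e(S,V\setminus S)\le3\phi M$ such that $G[S]$ has a $(K,L)$-funnel for $\mu$. Here $K=O(\phi^{-p})$ and $L=O(\phi^{-1})$ depend only on $H$ and $\phi$.
\end{lemma}
\begin{proof}
Set $\ell=\lceil2L_0\rceil$, $K=\max\{\ell,\lceil2K_0\rceil\}$, and $L=5\ell$. Minimize $\sum_af(a)$ over all $\mu$-flows $f$ to $r$ with $f\le K$. This problem is feasible by Lemma~\ref{lem:fractional}. Its dual is to maximize $Y-KX$ over potentials $y$ with $y(r)=0$, where
\[
Y=\sum_v\mu(v)y(v),\qquad X=\sum_{\text{arcs }(u,v)}\max\{0,\,y(u)-y(v)-1\}.
\]
By total unimodularity, there are integral optimal solutions $f$ and $y$. Complementary slackness gives $y(u)\ge y(v)+1$ whenever $f(u,v)>0$. Every vertex other than $r$ has positive outflow, so $r$ is the only vertex at which $y$ can attain its minimum. Hence $y\ge0$.

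The optimal value is nonnegative, so $KX\le Y$. Summing potential differences along $F$ gives
\[
Y=\sum_{(u,v)}F(u,v)\bigl(y(u)-y(v)\bigr)\le\ell M+K_0X\le\ell M+Y/2.
\]
Thus $Y\le2\ell M$ and $X\le Y/K\le2M$. It follows that
\[
\sum_{uv\in E}|y(u)-y(v)|\le|E|+X\le3M.
\]
An edge $uv$ leaves the set $S_t=\{w:y(w)\le t\}$ for exactly $|y(u)-y(v)|$ integers $t$. So for some integer $t$ with $4\ell\le t<5\ell$, at most $3M/\ell\le3\phi M$ edges leave $S=S_t$. Moreover, $\mu(V\setminus S)\le Y/(4\ell)\le M/2$.

The flow $f$ is integral and acyclic, so it splits into unit paths to $r$, with $\mu(v)$ paths starting at each $v\ne r$. Those that start in $S$ stay in $S$, because $y$ decreases along them. Together with the heights $y$, they form the required funnel.
\end{proof}

\section{Expander decompositions without logarithmic loss}\label{sect:expander}

Fix $\phi>0$ and arbitrary positive vertex weights $\mu$. This section is devoted to the following lemma.

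\begin{lemma}\label{lem:one-expander}
Every nonempty $H$-minor-free graph $G=(V,E)$ has a nonempty set $S\subseteq V$ such that $G[S]$ is a $(\mu,\phi)$-expander and $e(S,V\setminus S)\le2^{6\alpha}\phi\,\mu(S)$.
\end{lemma}

It implies the theorem at once.

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
Make each isolated vertex a cluster. Put $\mu=\deg_G$ and $\phi=\epsilon/2^{6\alpha+1}$. Repeatedly apply Lemma~\ref{lem:one-expander} to the remaining graph, and remove the set it provides as a new cluster. Each inter-cluster edge is counted when its first endpoint is removed, so there are at most $2^{6\alpha}\phi\cdot2m=\epsilon m$ of them. Since $\mu\ge\deg_{G[S]}$ on $S$, each $G[S]$ with $|S|>1$ has conductance at least $\phi$.
\end{proof}

In proving Lemma~\ref{lem:one-expander}, we may pass to a component and assume that $G$ is connected.

\subsection{Children of a set}

Let $U\subseteq V$ be connected. A set $A\subsetneq U$ is a \emph{child} of $U$ if both $A$ and $U\setminus A$ are connected and
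\begin{equation}\label{eq:child}
e(B,U\setminus A)\le\phi\,\mu(B)+e(B,A\setminus B)\qquad\text{for every }B\subseteq A.
\end{equation}
The case $B=A$ says that few edges join $A$ to the rest of $U$. The other cases let us use this cut again after $A$ has been narrowed down to a much smaller set.

\begin{lemma}\label{lem:children}
If $U$ is connected and $G[U]$ is not a $(\mu,\phi)$-expander, then $U$ has two disjoint children.
\end{lemma}
\begin{proof}
For $A\subseteq U$, define $g(A)=\phi\,\mu(A)-e(A,U\setminus A)$. We first prove a claim: \emph{if $W\subseteq U$ is connected and $g$ is positive on some subset of $U\setminus W$, then $U$ has a child disjoint from $W$.}

Let $A^\ast$ maximize $g$ among the subsets of $U\setminus W$. It is nonempty because $g(\emptyset)=0$. If $U\setminus A^\ast$ had a component $Z$ disjoint from $W$, then
\[
g(A^\ast\cup Z)=g(A^\ast)+\phi\,\mu(Z)+e(Z,A^\ast)>g(A^\ast).
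\]
So every component of $U\setminus A^\ast$ meets the connected set $W$, and $U\setminus A^\ast$ is connected. Let $A$ be any component of $A^\ast$. Each other component of $A^\ast$ has a neighbor in $U\setminus A^\ast$, so $U\setminus A$ is connected as well. Finally, let $B\subseteq A$. No edge joins $B$ to $A^\ast\setminus A$, and hence
\[
0\le g(A^\ast)-g(A^\ast\setminus B)=\phi\,\mu(B)-e(B,U\setminus A)+e(B,A\setminus B).
\]
This is~\eqref{eq:child}, and the claim follows.

Since $G[U]$ is not an expander, $U$ has a partition into sets $W_1$ and $W_2$ with $g(W_1)>0$ and $g(W_2)>0$. The value $g(W_2)$ is the sum of the values of its components, so some component $W$ of $W_2$ has $g(W)>0$. As $W_1\subseteq U\setminus W$, the claim gives a child $A_1$ disjoint from $W$. Now $A_1$ is connected and $W\subseteq U\setminus A_1$, so a second application gives a child $A_2$ disjoint from $A_1$.
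\end{proof}

\subsection{Chains of bounded width}

A \emph{chain} is a sequence $V=U_0\supsetneq U_1\supsetneq\dots\supsetneq U_s$, with $s\ge0$, in which each set is a child of the preceding one. Its \emph{shells} are the sets $R_i=U_{i-1}\setminus U_i$. They are connected and partition $V\setminus U_s$. The \emph{width} of the chain is the number of shells adjacent to its last set $U_s$. Extending a chain by one child increases its width by at most one.

\begin{lemma}\label{lem:width}
If a chain of width $k$ ends in $S$, then $e(S,V\setminus S)\le(2^k-1)\phi\,\mu(S)$.
\end{lemma}
\begin{proof}
Let $b_i=\phi\,\mu(S)+e(S,U_i\setminus S)$. Then $b_s=\phi\,\mu(S)$ and $b_{i-1}=b_i+e(S,R_i)$. Inequality~\eqref{eq:child}, with $U=U_{i-1}$, $A=U_i$, and $B=S$, reads $e(S,R_i)\le b_i$. Hence $b_{i-1}\le2b_i$ if $R_i$ is adjacent to $S$, and $b_{i-1}=b_i$ otherwise. It follows that $b_0\le2^k\phi\,\mu(S)$.
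\end{proof}

So far the excluded minor has played no role. We now use it to control the width.

\begin{proof}[Proof of Lemma~\ref{lem:one-expander}]
By Lemma~\ref{lem:width}, it suffices to find a chain of width at most $6\alpha$ whose last set induces a $(\mu,\phi)$-expander. Suppose there is none. Among the chains of width at most $4\alpha$, which include the chain with $s=0$, choose one whose last set $U$ has the fewest vertices. Call a shell of this chain \emph{old} if it is adjacent to $U$.

Any extension of this chain by at most $2\alpha$ steps has width at most $6\alpha$. Its last set is therefore not an expander, and has two disjoint children by Lemma~\ref{lem:children}. Branching $2\alpha$ times gives $k=2^{2\alpha}\ge4\alpha$ extensions whose last sets $S_1,\dots,S_k$ are pairwise disjoint connected proper subsets of $U$.

Contract each $S_j$ and each old shell to a vertex, and delete all other vertices. The resulting simple graph is a minor of $G$ with at most $k+4\alpha\le2k$ vertices, so it has at most $2\alpha k$ edges. Hence some $S_j$ is adjacent to at most $2\alpha$ old shells. It is adjacent to no other shell of the original chain, and its extension added only $2\alpha$ shells. The chain ending in $S_j$ thus has width at most $4\alpha$, contrary to the choice of $U$.
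\end{proof}

\section{Our decomposition algorithm}\label{sect:decomposition}

We first show that good decompositions exist for every load. The distributed algorithm then has leaders compute such decompositions locally, for loads chosen to support the next merge.

\subsection{Existential results}

\begin{lemma}\label{lem:existence}
For every $\eta\in(0,1]$ there are integers $K=O(\eta^{-p})$ and $L=O(\eta^{-1})$ with the following property. For any $H$-minor-free graph $G=(V,E)$ and any load $\mu$, there is a partition of $V$ with at most $\eta\,\mu(V)$ inter-cluster edges in which every cluster induces a graph with a $(K,L)$-funnel for $\mu$.
\end{lemma}
\begin{proof}
Set $\phi=\eta/(2^{6\alpha+1}+6)$. Let $W$ be the set of vertices not yet in a cluster. Apply Lemma~\ref{lem:one-expander} to $G[W]$ to find an expander $G[U]$, and apply Lemma~\ref{lem:funnel} to $G[U]$ to find a set $S\subseteq U$ with a funnel. Since $\mu(U)\le2\mu(S)$,
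\[
e(S,W\setminus S)\le e(U,W\setminus U)+e(S,U\setminus S)\le(2^{6\alpha}+3)\phi\,\mu(U)\le\eta\,\mu(S).
\]
Make $S$ a cluster and repeat. Summing over the clusters proves the lemma.
\end{proof}

\subsection{Algorithms}

Isolated vertices form their own clusters, and we ignore them. If $\bar n$ is the known bound on $n$, we may assume $\epsilon\ge\bar n^{-2}$, since this value already forbids cutting any edge. Every integer below then fits in a word. Words carry the identifiers of their senders, at a constant-factor cost.

For $\delta\in(0,1]$, a \emph{$\delta$-grouping} is a partition of $V$ into \emph{groups} with at most $\delta m$ edges between different groups. Each group contains a leader whose identifier is known to its members. There must also be fixed routes along which all vertices $v$ can send $\deg(v)$ words each to their leaders, or receive that many, within $c_0\delta^{-p}$ rounds. The constant $c_0$ depends only on $H$ and is fixed in the proof of Lemma~\ref{lem:merge}.

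Given a $\delta$-grouping, let $E_0$ be the set of edges between different groups. Define
\[
\Lambda=\lceil1/\delta\rceil\qquad\text{and}\qquad\mu(v)=\deg(v)+\Lambda\deg_{E_0}(v),
\]
where $\deg_{E_0}(v)$ counts the edges of $E_0$ at $v$. This load reserves room for $\Lambda$ words at each end of each edge of $E_0$. Its total is still only $\mu(V)\le2m+2\Lambda\delta m\le6m$.

\begin{lemma}\label{lem:refine}
In $O(\delta^{-p})$ rounds, a $\delta$-grouping can be refined to a partition $\VV$ with the following properties.
\begin{enumerate}
\item[(a)] At most $\delta m/(16\alpha)$ inter-cluster edges lie outside $E_0$.
\item[(b)] Each $S\in\VV$ contains a leader, and $G[S]$ has diameter $O(\delta^{-1})$.
\item[(c)] In $O(\delta^{-p})$ rounds, all vertices $v$ can exchange $\mu(v)$ words each with their leaders, using only edges inside clusters and labels of $O(\deg(v))$ words.
\end{enumerate}
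The constants in (b) and (c) do not depend on $c_0$.
\end{lemma}
\begin{proof}
Each vertex reports its incident edges to the leader of its group $U$, marking those in $E_0$. The leader now knows $G[U]$ and the load on $U$. It computes the partition of Lemma~\ref{lem:existence} for $\eta=\delta/(96\alpha)$, and the labels of Lemma~\ref{lem:schedule} for each funnel. It sends every $v\in U$ its label and the identifier of its new leader, which takes $O(\deg(v))$ words. Neighbors compare these identifiers to learn which edges lie inside clusters. Over all groups, at most $\eta\,\mu(V)\le\delta m/(16\alpha)$ new edges are cut. The funnels give (b) and (c).
\end{proof}

The next step is a variant of the heavy-stars algorithm~\cite{CHW08}, with light links discarded as in~\cite{Cha23}. It merges only along $E_0$, where capacity has been reserved.

\begin{lemma}\label{lem:merge}
Given the partition $\VV$ of Lemma~\ref{lem:refine}, a $\delta'$-grouping with $\delta'=(1-\frac1{8\alpha})\delta$ can be computed in $O(\delta^{-1}\log^\ast n+\delta^{-p})$ rounds.
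\end{lemma}
\begin{proof}
Let $w(S,S')$ be the number of edges of $E_0$ between clusters $S$ and $S'$. The \emph{cluster graph} has vertex set $\VV$ and an edge for each pair of positive weight. Using (c), the leader of $S$ learns the edges of $E_0$ at $S$ and the clusters at their other ends. If there are any, it chooses a \emph{parent} $\parent(S)$ maximizing $w(S,\cdot)$, and we write $w_S$ for the maximum. Sums involving $w_S$ range over the clusters that have a parent.

The cluster graph is a minor of $G$, so it has an orientation with out-degrees at most $\alpha$. Every edge of $E_0$ joins two clusters, and therefore
\begin{equation}\label{eq:heavy}
|E_0|\le\alpha\sum_Sw_S.
\end{equation}

\paragraph{Choosing stars.}
Build a breadth-first search tree in each cluster. In $O(\delta^{-1})$ rounds, every cluster can then announce a word to its own vertices and their neighbors, learn the word announced by its parent, and sum values held by its vertices. Each step of the Cole--Vishkin algorithm~\cite{CV86} requires only the color of the parent. So in $O(\delta^{-1}\log^\ast n)$ rounds we can color the clusters with $O(1)$ colors, each cluster differing from its parent.

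Give every cluster a value $x_S=\frac12$, and consider
\[
\Psi=\sum_Sw_S\,x_S\,(1-x_{\parent(S)}).
\]
By~\eqref{eq:heavy}, initially $\Psi\ge|E_0|/(4\alpha)$. Process the colors in turn. No term contains two variables of the same color, so $\Psi$ is an affine function of the variables of the current color. Each cluster of that color sets $x_S=1$ if the coefficient of $x_S$ is positive, and $x_S=0$ otherwise. This does not decrease $\Psi$. The coefficient is
\[
w_S(1-x_{\parent(S)})-\sum_{S':\,\parent(S')=S}w_{S'}x_{S'},
\]
with the first term omitted if $S$ has no parent. Once the clusters have announced their parents and values, it is a sum of locally known contributions from the edges of $E_0$ at $S$. Each color thus takes $O(\delta^{-1})$ rounds.

When all values are $0$ or $1$, a cluster $S$ \emph{joins} its parent if
\[
x_S=1,\qquad x_{\parent(S)}=0,\qquad\text{and}\qquad w_S\ge\frac{\delta}{32\alpha}\vol(S).
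\]
The parent of a joining cluster does not itself join. Each non-joining cluster $C$ forms a new group with the clusters that join it, and the leader of $C$ leads this group.

\paragraph{Edges between groups.}
The clusters satisfying the first two conditions have total weight $\Psi\ge|E_0|/(4\alpha)$. Those among them that fail the third have total weight at most $\frac{\delta}{32\alpha}\cdot2m$. Together with (a), this bounds the number of edges between the new groups by
\[
\Bigl(1-\frac1{4\alpha}\Bigr)|E_0|+\frac{\delta m}{16\alpha}+\frac{\delta m}{16\alpha}\le\Bigl(1-\frac1{8\alpha}\Bigr)\delta m.
\]

\paragraph{Routing in a group.}
Every cluster $S$ that joins $C$ first collects its $\vol(S)$ words at its own leader. The leader divides them evenly among the $w_S$ edges of $E_0$ from $S$ to $C$. By the third condition, each edge is assigned at most $32\alpha\Lambda$ words. The leader sends each share to the endpoint of its edge in $S$. A vertex $v$ receives at most $32\alpha\mu(v)$ words, so $32\alpha$ applications of (c) suffice.

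The shares cross into $C$ in $32\alpha\Lambda$ rounds. Each $v\in C$ then holds at most $32\alpha\mu(v)$ words, including its own, and another $32\alpha$ applications of (c) bring them to the leader of $C$. These routes can also be followed backwards. The time is $O(\delta^{-p}+\Lambda)=O(\delta^{-p})$, with a constant that does not depend on $c_0$. We take $c_0$ to be this constant. Since $\delta'\le\delta$, the result is a $\delta'$-grouping.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The partition into singletons is a $1$-grouping. Apply Lemmas~\ref{lem:refine} and~\ref{lem:merge} alternately until $\delta\le\epsilon/2$ for the first time, and then apply Lemma~\ref{lem:refine} once more. The final partition has at most $2\delta m\le\epsilon m$ inter-cluster edges. As $\delta\ge\epsilon/4$, properties (b) and (c) give the remaining guarantees. The values of $\delta^{-1}$ grow geometrically, so the costs of the iterations sum to $O(\epsilon^{-1}\log^\ast n+\epsilon^{-p})$.
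\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Paths are $H$-minor-free. A path on $\lceil1/\epsilon\rceil$ vertices has fewer than $1/\epsilon$ edges, so none may be cut. Its conductance is $O(\epsilon)$ and its diameter is $\Omega(\epsilon^{-1})$. Its leader must receive $\Omega(\epsilon^{-1})$ arbitrary words through at most two edges, so $T=\Omega(\epsilon^{-1})$.

If $H$ is non-planar, consider the $s\times s$ grid with $s=\lceil1/\epsilon\rceil$. A set $S$ that meets $a$ rows and $b$ columns has at least $2a+2b\ge4\sqrt{|S|}$ boundary edges in the infinite grid. Let $k$ be the largest cluster size. At most $2\epsilon s^2$ edges are cut, and $4s$ edges of the infinite grid leave the square, so
\[
\frac{4s^2}{\sqrt k}\le\sum_{S\in\VV}4\sqrt{|S|}\le4\epsilon s^2+4s\le8\epsilon s^2.
\]
Hence $k\ge1/(4\epsilon^2)$. Wherever the leader of a largest cluster is placed, it has degree at most four, so $T=\Omega(\epsilon^{-2})$.

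For the last item, we use the fact that a deterministic constant-factor approximation of maximum independent set on an $s$-vertex path needs $\Omega(\log^\ast s)$ rounds of $\LOCAL$~\cite{CHW08,LW08}. Let $k=\lfloor1/(4\epsilon)\rfloor$ and $s=\lfloor n/k\rfloor\ge\sqrt n$. Have each vertex of an $s$-vertex path simulate $k$ consecutive vertices of a $ks$-vertex path. A $t$-round construction on the long path is simulated in $t/k+O(1)$ rounds.

Assign each original vertex to the cluster of one of its copies. Since $D=O(k)$, this divides the original path into intervals of length $O(1)$, and at most $\epsilon ks\le s/4$ edges join different intervals. Take a maximum independent set in each interval, and drop one endpoint of each conflicting edge. In $O(1)$ further rounds, this gives an independent set of size at least $s/4$. Therefore $t=\Omega(k\log^\ast s)=\Omega(\epsilon^{-1}\log^\ast n)$.
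\end{proof}

\section{Applications}\label{sect:applications}

As in~\cite{Cha23}, our applications gather each cluster at its leader and finish by local computation. Throughout, $\epsilon\in(0,\frac12)$.

\begin{corollary}\label{cor:expander}
An $(\epsilon,\Omega(\epsilon))$ expander decomposition of an $H$-minor-free network can be computed in $O(\epsilon^{-1}\log^\ast n+\epsilon^{-p})$ rounds.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with parameter $\epsilon/2$. Each leader gathers its cluster, applies Theorem~\ref{thm:expander} to it with parameter $\epsilon/2$, and tells each vertex its part.
\end{proof}

\subsection{Distributed approximation}

For matching and vertex cover, we first delete redundant vertices with identical neighborhoods, extending a reduction used for planar graphs in~\cite{CHS06,CS22}. We need the following fact~\cite{RSS19}: for any nonempty vertex set $X$ in an $H$-minor-free graph, the vertices outside $X$ have only $O(|X|)$ distinct neighborhoods in $X$.

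\begin{corollary}\label{cor:approx}
In an $H$-minor-free network, $(1\pm\epsilon)$-approximations of maximum cut, maximum independent set, maximum matching, and minimum vertex cover can be computed in $O(\epsilon^{-1}\log^\ast n+\epsilon^{-p})$ rounds.
\end{corollary}
\begin{proof}
Given a decomposition, solve the problem optimally in each cluster and combine the solutions. For independent set, drop an endpoint of each conflicting edge. For vertex cover, add an endpoint of each uncovered edge. In all four problems, the error is at most the number of inter-cluster edges. So whenever $m=O(\OPT)$, it suffices to apply Theorem~\ref{thm:main} with a small constant multiple of $\epsilon$. This covers maximum cut, where $\OPT\ge m/2$. It also covers independent set, since $G$ is $2\alpha$-colorable and hence $\OPT\ge n/(2\alpha)\ge m/(2\alpha^2)$.

\paragraph{Deleting redundant vertices.}
For the other two problems, divide the vertices of degree between $1$ and $2\alpha$ into classes by their neighborhoods. Call a class $Q$ with neighborhood $N_Q$ \emph{large} if $|Q|>|N_Q|$. Form $G'$ by deleting isolated vertices and all but $|N_Q|$ members of each large class $Q$. This takes $O(1)$ rounds: each member sends its neighbor list to its neighbor of smallest identifier, which decides for the whole class.

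No vertex of a large class $Q'$ lies in $N_Q$ for a large class $Q$. Otherwise $Q\subseteq N_{Q'}$ and $Q'\subseteq N_Q$, which would give $|Q|>|N_Q|\ge|Q'|>|N_{Q'}|\ge|Q|$.

A matching covers at most $|N_Q|$ members of a large class $Q$, and can be moved onto the retained ones. So $G'$ and $G$ have the same maximum matching size. A vertex cover of $G'$ contains all of $N_Q$ or all retained members of $Q$. Removing the members of $Q$ and adding $N_Q$, for every large $Q$, therefore turns it into a vertex cover of $G$ that is no larger. Hence both problems reduce to $G'$.

\paragraph{The size of $G'$.}
Let $X$ be the set of endpoints of a maximum matching of $G$. Then $X$ is a vertex cover, and $|X|\le2\,\OPT$ for both problems. If $b$ vertices outside $X$ have degree greater than $2\alpha$, then $2\alpha b\le\alpha(b+|X|)$, so $b\le|X|$. The other non-isolated vertices outside $X$ belong to $O(|X|)$ classes, each with at most $2\alpha$ members in $G'$. Thus $G'$ has $O(\OPT)$ vertices and edges, and the first paragraph applies to it.
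\end{proof}

\subsection{Distributed property testing}

A graph is \emph{$\epsilon$-far} from a property $\PP$ if at least $\epsilon m$ edge insertions or deletions are needed to reach $\PP$. A \emph{tester} makes all vertices accept if $G\in\PP$, and makes some vertex reject if $G$ is $\epsilon$-far from $\PP$. Here the network is an arbitrary graph with at least one edge. We detect failures as in~\cite{LMR21,Cha23}, by the peeling procedure of Barenboim and Elkin~\cite{BE10}.

\begin{corollary}\label{cor:testing}
Let $\PP$ be closed under minors and disjoint unions, and fix $H\notin\PP$. Then $\PP$ can be tested in $O(\epsilon^{-1}\log n+\epsilon^{-p})$ rounds.
\end{corollary}
\begin{proof}
Run the algorithm of Theorem~\ref{thm:main} on its fixed timetable, with $3\alpha$ in place of $\alpha$ in Lemmas~\ref{lem:refine} and~\ref{lem:merge}, and add two checks. Before each refinement, the leader of a group $U$ rejects if $G[U]\notin\PP$. Before each merge, peel the cluster graph for $O(\log n)$ phases, each of which removes all clusters with at most $3\alpha$ remaining neighbors. Any cluster that survives rejects. Vertices that never reject accept at the end.

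A phase takes $O(\delta^{-1})$ rounds, since it suffices to collect up to $3\alpha+1$ distinct identifiers of remaining neighbors along the tree of each cluster. Over all iterations, the checks cost $O(\epsilon^{-1}\log n)$ rounds.

If $G\in\PP$, the first check always passes. All cluster graphs are $H$-minor-free, so each phase removes at least a third of the remaining clusters, and the second check passes too.

Conversely, suppose no vertex rejects. Every group induces an $H$-minor-free graph, which is all that Lemma~\ref{lem:refine} needs. The peeling order orients each cluster graph with out-degrees at most $3\alpha$, which is all that Lemma~\ref{lem:merge} needs. The last grouping therefore has at most $\epsilon m/2$ edges between groups. Deleting them leaves a disjoint union of members of $\PP$, so $G$ is not $\epsilon$-far from $\PP$.
\end{proof}

\section{Conclusions and open questions}\label{sect:conclusions}

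For networks excluding a fixed minor other than a disjoint union of paths, we have determined the optimal conductance of an expander decomposition, the optimal routing time, and the optimal cost of decomposing and gathering once. None of them depends on the maximum degree.

\paragraph{Open questions.}
For non-planar $H$, can the decomposition of Theorem~\ref{thm:main} be constructed in $O(\epsilon^{-1}\log^\ast n)$ rounds? When $\epsilon^{-1}$ is much larger than $\log^\ast n$, Theorem~\ref{thm:lower} shows that such an algorithm would have no time to gather the clusters it builds.

The constant in Theorem~\ref{thm:expander} is exponential in the arboricity bound $\alpha$, because of the doubling in Lemma~\ref{lem:width}. Can it be made polynomial in $|V(H)|$, or even logarithmic?

\end{document}
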